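\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Entropies of open ASEP]{Shannon and R\'enyi entropies of the stationary measure of the asymmetric simple exclusion process with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, the Shannon entropy and the R\'enyi entropies of all finite orders of the stationary open ASEP on $n$ sites, throughout the phase diagram. The leading term is that of a Bernoulli measure, as Wood, Blythe and Evans conjectured for open TASEP. The correction converges in the low and high density phases, and equals $\log n$ plus a convergent term on the coexistence line. In the maximal current phase it is $-\kappa\log n+O(1)$, where $\kappa>0$ depends only on the order and is given by the exponent of a Brownian pursuit problem.
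\end{abstract}
\maketitle

\section{Introduction}

The asymmetric simple exclusion process with open boundaries (open ASEP) is the standard example of a driven system whose steady state carries a current and has long-range correlations. It is an irreducible Markov chain on configurations $\tau\in\{0,1\}^n$, where $\tau_j=1$ means that site $j$ holds a particle.

A particle jumps one site to the right at rate $1$ and one site to the left at rate $q\in[0,1)$, unless the target is occupied. Site $1$ is filled at rate $\alpha>0$ and emptied at rate $\gamma\ge0$. Site $n$ is emptied at rate $\beta>0$ and filled at rate $\delta\ge0$. The case $q=\gamma=\delta=0$ is the open TASEP.

Let $\mu_n$ be the stationary measure. We study, as $n\to\infty$, its Shannon entropy and its R\'enyi entropies of order $\lambda\in(0,\infty)\setminus\{1\}$,
\[
H_1(\mu_n):=-\sum_\tau\mu_n(\tau)\log\mu_n(\tau),\qquad
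H_\lambda(\mu_n):=\frac1{1-\lambda}\log\sum_\tau\mu_n(\tau)^\lambda .
\]
We use the customary parameters $a,b\ge0$ and $c,d\in(-1,0]$, determined by
\[
a+c=\frac{1-q-\alpha+\gamma}\alpha,\quad ac=-\frac\gamma\alpha,\qquad
b+d=\frac{1-q-\beta+\delta}\beta,\quad bd=-\frac\delta\beta .
\]
The phase diagram \cite{DEHP,USW} consists of
\begin{enumerate}[(a)]
\item the low density phase $a>\max(b,1)$ and the high density phase $b>\max(a,1)$,
\item the coexistence line $a=b>1$,
\item the maximal current phase $a,b<1$, and its boundary $\max(a,b)=1$.
\end{enumerate}
The bulk density is $\rho:=1/(1+\max(a,b,1))$ or $1-\rho$. We write $\mathsf s_\lambda$ for the entropy of order $\lambda$ of one Bernoulli variable with parameter $\rho$.

Bahadoran \cite{Bah} proved that, at order $n$, the Shannon entropy of open exclusion processes is that of local equilibrium. For open TASEP, Bernardin, Gon\c calves and Landim \cite{BGL} obtained the large deviations of $n^{-1}\log\mu_n(\tau)$, which govern the term of order $n$ in $H_\lambda$. The correlations appear in the next term. For symmetric exclusion, Derrida, Lebowitz and Speer \cite{DLS} found by a formal expansion that the correction to the Shannon entropy tends to a constant.

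For asymmetric dynamics, the only result on the correction that we know of is due to Wood, Blythe and Evans \cite{WBE}. They computed $H_2$ for open TASEP by enumerating walks in a quadrant, and found a logarithmic term in the maximal current phase. They conjectured that the leading term is $n\mathsf s_\lambda$ for every $\lambda$. Higher integer orders lead to walks in higher-dimensional orthants and were left open \cite[Section 6]{WBE2}, and the enumeration does not apply to the Shannon entropy.

We find the correction for all orders and all parameters. To state the result, let $X,Y$ be independent standard Brownian motions and set
\begin{equation}\label{eq:zeta}
\zeta(\lambda):=-\lim_{t\to\infty}\frac1{\log t}\log\E\Big[\PP\big(Y_s\le1+X_s\text{ for all }s\le t\,\big|\,X\big)^\lambda\Big].
\end{equation}
By Lemma \ref{lem:BM} below, the limit exists, $\zeta$ is continuously differentiable, and $\zeta(1)=1/2$. Put
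\[
\kappa(\lambda):=\frac{\lambda-2\zeta(\lambda)}{\lambda-1}\quad(\lambda\ne1),\qquad \kappa(1):=1-2\zeta'(1).
\]

\begin{theorem}\label{thm:main}
Fix $q\in[0,1)$, $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $\lambda\in(0,\infty)$. As $n\to\infty$,
\[
H_\lambda(\mu_n)=n\mathsf s_\lambda+
\begin{cases}
C_\lambda+o(1),&\text{in the low and high density phases},\\
\log n+C_\lambda+o(1),&\text{on the coexistence line},\\
-\kappa(\lambda)\log n+O(1),&\text{in the maximal current phase},\\
-\frac12\kappa(\lambda)\log n+O(1),&\text{if }a<1=b\text{ or }b<1=a,
\end{cases}
\]
where $C_\lambda$ is a finite constant depending on $\lambda$ and the rates. The function $\kappa$ is continuous, nondecreasing and strictly positive, and
\[
\frac1\pi\le\kappa(1)\le\kappa(2)=\frac12 .
\]
\end{theorem}
At the remaining point $a=b=1$ the measure $\mu_n$ is uniform.

\begin{remark}
For integer $\lambda$, the expectation in \eqref{eq:zeta} is the probability that a Brownian prey escapes $\lambda$ Brownian pursuers up to time $t$. This problem was studied by Bramson and Griffeath \cite{BG}, Kesten \cite{Kes}, and Li and Shao \cite{LS}. Mallein and Mi\l o\'s \cite{MM} studied the almost sure decay of the conditional probability. We have no closed form for $\kappa(1)$, and we do not prove that the $O(1)$ terms converge.
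\end{remark}

The proof builds on the idea by which Bryc, Najnudel and Wang \cite{BNW} obtained the height fluctuations of open TASEP on the coexistence line. They view the configuration as the first of two interacting random walks \cite{BZ,BCY}, and cut the difference of the walks at its minimum, following Denisov \cite{Den}. This leaves two independent conditioned walks. On the coexistence line these walks have a drift, so conditioning costs a constant factor and the cut is asymptotically uniform.

For entropies, the second line must be summed out before the weight is raised to the power $\lambda$. We show that the picture survives this operation. On the coexistence line we cut at the minimum of the first line. The power only changes the two drifts, and the $n$ possible positions of the cut give the term $\log n$. In the maximal current phase the difference is pinned near its minimum at both ends, and the two conditioned walks have no drift. Each then costs a power of $n$, which we identify with \eqref{eq:zeta}.

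Schmid and Yang \cite{SY} recently obtained quantitative approximations of $\mu_n$, and extended \cite{BNW} to open ASEP under Liggett's condition. Approximation in total variation does not by itself give Theorem \ref{thm:main}, since for $\lambda\ne1$ the sum $\sum\mu_n(\tau)^\lambda$ is in general carried by configurations of vanishing probability.

\emph{Outline.} Section \ref{sec:TL} recalls the two-line representation for $ab<1$. Section \ref{sec:dec} treats $ab>1$ and gives the decomposition at the minimum. Section \ref{sec:aux} contains estimates for a random walk below a random wall. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Two-line representation}\label{sec:TL}

Throughout, $C$ and $\eps$ are positive constants that may depend on the rates and on $\lambda$, and may change from line to line. We write $f\asymp g$ if $\eps g\le f\le Cg$. For $p>0$ we set $\|U\|_p:=(\E|U|^p)^{1/p}$, and \emph{subadditivity} refers to $\|\sum U_k\|_p^{p\wedge1}\le\sum\|U_k\|_p^{p\wedge1}$. Subwords are denoted by $\tau_{\le m}$, $\tau_{>m}$, $\tau_{(s,t]}$ and so on. We use $0^0=1$ and $(z;q)_k:=\prod_{j<k}(1-zq^j)$, with several arguments standing for a product.

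The map $\tau_j\mapsto1-\tau_{n+1-j}$ exchanges $(a,c)$ with $(b,d)$ and preserves entropies. We call it the \emph{reflection}.

By the matrix product ansatz \cite{DEHP}, if
\begin{equation}\label{eq:DEHP}
\begin{gathered}
\sD\sE-q\sE\sD=(1-q)(\sD+\sE),\\
\langle W|(\sE+ac\sD)=(1+a)(1+c)\langle W|,\qquad(\sD+bd\sE)|V\rangle=(1+b)(1+d)|V\rangle,
\end{gathered}
\end{equation}
then $\Phi_a(\tau):=\langle W|\prod_{j=1}^n(\tau_j\sD+(1-\tau_j)\sE)|V\rangle$ solves the linear equations of stationarity. Only $a$ is displayed, because it is the only parameter that we will vary. By irreducibility, $\Phi_a=Z_n\mu_n$ on $\{0,1\}^n$, where $Z_n:=\sum_\tau\Phi_a(\tau)$. Hence, if $Z_n>0$ and $\lambda\neq1$,
\begin{equation}\label{eq:H}
H_\lambda(\mu_n)=\frac1{1-\lambda}\log\frac{\sum_\tau|\Phi_a(\tau)|^\lambda}{Z_n^\lambda}.
\end{equation}

For $r>0$ let $\nu_r$ be the Bernoulli product measure of density $r/(1+r)$, and set
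\[
B_r(\tau):=\prod_j(1+r)^{\tau_j}(1+1/r)^{1-\tau_j},\qquad
\Gamma_\lambda(r):=(r^{\lambda/2}+r^{-\lambda/2})(r^{1/2}+r^{-1/2})^\lambda .
\]
Then $\Gamma_\lambda(r)$ is a strictly increasing function of $|\log r|$, and
\begin{equation}\label{eq:tilt}
B_r(\tau)^\lambda=\Gamma_\lambda(r)^n\,\nu_{r^\lambda}(\tau),\qquad\tau\in\{0,1\}^n.
\end{equation}
For $r=\max(a,b,1)$ we have $\Gamma_\lambda(r)/\Gamma_1(r)^\lambda=e^{(1-\lambda)\mathsf s_\lambda}$. If $ab=1$, the scalars $\sD=1+b$ and $\sE=1+1/b$ solve \eqref{eq:DEHP}, and we take $\Phi_a=B_b$.

For $ab<1$ we introduce a second line $\sigma\in\{0,1\}^n$, the difference $S_j:=\sum_{i\le j}(\tau_i-\sigma_i)$, and the gap $g_j:=g_0+S_j$. For integers $x\ge0$ put $v(x):=(cd;q)_x/(q;q)_x$ and
\begin{align*}
w(x|1,0)&:=1-q^x,& w(x|1,1)&:=1+dq^x,\\
w(x|0,0)&:=1+cq^x,& w(x|0,1)&:=1-cdq^x.
\end{align*}
Set $v=w=0$ for $x<0$, and write $\Pi_{s,t}:=\prod_{s<j\le t}w(g_j|\tau_j,\sigma_j)$. The following is the representation of Enaud and Derrida \cite{ED}, in the form given in \cite[Lemma 2.3 and Theorem 2.5]{HY}.

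\begin{theorem}\label{thm:TL}
If $ab<1$, then \eqref{eq:DEHP} has a solution for which
\begin{equation}\label{eq:TL}
\Phi_a(\tau)=\sum_{g_0\ge0}\ \sum_{\sigma\in\{0,1\}^n}a^{g_0}\,\Pi_{0,n}\,b^{g_n}v(g_n),
\end{equation}
where only paths $g$ that stay nonnegative contribute.
\end{theorem}

We will use that $v(x)\asymp1$ and $v(x)=v(\infty)+O(q^x)$ for $x\ge0$, and that along a nonnegative path
\begin{equation}\label{eq:w}
\max(\eps,1-q^{g_j})\le w(g_j|\tau_j,\sigma_j)\le1 .
\end{equation}

\section{A decomposition at the minimum}\label{sec:dec}

The sum \eqref{eq:TL} diverges for $ab>1$. We reach this region by splitting off a Bernoulli segment on the left, which replaces $a$ by $aq$. The triangular matrices below are modelled on the finite-dimensional representations of \cite{ER,MS}, which are related to Bernoulli shock measures \cite{KJS}.

\begin{lemma}\label{lem:rec}
Let $ab>1$, and let $\Phi_{aq}$ come from a solution of \eqref{eq:DEHP} with $a$ replaced by $aq$. Set $\omega(1):=1$, $\omega(0):=-ac\ge0$ and
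\[
\chi:=\frac{a(1-abcd)}{(ab-1)(1-ad)}\,\Phi_{aq}(\emptyset).
\]
Then \eqref{eq:DEHP} has a solution for which
\begin{equation}\label{eq:rec}
\Phi_a(\tau)=\chi B_{1/a}(\tau)+\sum_{m=1}^nB_{1/a}(\tau_{<m})\,\omega(\tau_m)\,\Phi_{aq}(\tau_{>m}).
\end{equation}
\end{lemma}
\begin{proof}
Mark the given solution with primes, and put
\begin{gather*}
\sD=\begin{pmatrix}1+1/a&\langle W'|\\0&\sD'\end{pmatrix},\qquad
\sE=\begin{pmatrix}1+a&-ac\langle W'|\\0&\sE'\end{pmatrix},\\
\langle W|=(1,0),\qquad|V\rangle=\begin{pmatrix}\chi\\|V'\rangle\end{pmatrix}.
\end{gather*}
The diagonal blocks of the first relation in \eqref{eq:DEHP} are clear. Since $\langle W'|(\sE'+aqc\sD')=(1+aq)(1+c)\langle W'|$, the upper right block of $\sD\sE-q\sE\sD$ is
\[
\big((1+aq)(1+c)-c(1+a)-q(1+a)\big)\langle W'|=(1-q)(1-ac)\langle W'|,
\]
as required. The second relation is immediate. The third reduces to
\[
\chi\,(b+d-1/a-abd)=(1-abcd)\langle W'|V'\rangle,
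\]
which is the definition of $\chi$. Expanding the product of triangular matrices gives \eqref{eq:rec}.
\end{proof}

Since $aq^kb\le1$ for some $k$, this defines $\Phi_a$ for all parameters. The constant $\chi$ may be zero or negative, so we will have to check that $Z_n>0$ for large $n$. For $b>1$ we set
\[
R^a_n(\tau):=\Phi_a(\tau)/B_b(\tau),\qquad\tau\in\{0,1\}^n.
\]

Now let $a=b>1$. As in \cite{BNW}, we cut at the first minimum of the centered height function. It is convenient to place the cut at the origin. For $\tau\in\{0,1\}^{\mathbb Z}$ define $h_0:=0$ and $h_j-h_{j-1}:=2\tau_j-1$, and let
\[
M_{k,l}:=\{h_j>0\text{ for }-k\le j<0,\ \ h_j\ge0\text{ for }0<j\le l\}.
\]
Let $\PP_m^\lambda$ be the product measure that equals $\nu_{b^{-\lambda}}$ on the sites $j\le m$ and $\nu_{b^\lambda}$ on the sites $j>m$. Under it, the two halves of $h$ seen from $m$ are independent walks with positive drift. Thus
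\begin{equation}\label{eq:Pm}
\frac{\mathrm d\PP^\lambda_m}{\mathrm d\PP^\lambda_0}=b^{-\lambda h_m},\qquad
\PP^\lambda_m(h_j\le h_m)\le e^{-\eps|j-m|},\qquad\PP_0^\lambda(M_{\infty,\infty})>0 .
\end{equation}
With $\tilde\omega(i):=\omega(i)/B_{1/b}(i)$ for $i=0,1$, set
\begin{equation}\label{eq:K}
K_{k,l}:=\ind_{M_{k,l}}\Big(\chi b^{-h_l}+\sum_{m=-k+1}^lb^{-h_m}\,\tilde\omega(\tau_m)\,R^{bq}_{l-m}(\tau_{(m,l]})\Big).
\end{equation}

\begin{proposition}\label{prop:denisov}
Let $a=b>1$ and $k+l=n$. On $M_{k,l}$ we have
\begin{equation}\label{eq:den1}
\Phi_b(\tau_{(-k,l]})=B_{1/b}(\tau_{(-k,0]})\,B_b(\tau_{(0,l]})\,K_{k,l}.
\end{equation}
Consequently,
\begin{equation}\label{eq:den2}
\sum_{\tau\in\{0,1\}^n}|\Phi_b(\tau)|^\lambda=\Gamma_\lambda(b)^n\sum_{k+l=n}\E^\lambda_0|K_{k,l}|^\lambda,\qquad
Z_n=\Gamma_1(b)^n\sum_{k+l=n}\E^1_0K_{k,l}.
\end{equation}
\end{proposition}
\begin{proof}
We have $B_{1/b}(i)/B_b(i)=b^{-(2i-1)}$. So moving the junction between $B_{1/b}$ and $B_b$ from $0$ to $m$ multiplies the weight by $b^{-h_m}$, and \eqref{eq:rec} becomes \eqref{eq:den1}. Each word of length $n$, placed on $(-k,l]$, belongs to $M_{k,l}$ for exactly one $k$, the position of its first minimum. Now \eqref{eq:den2} follows from \eqref{eq:tilt}.
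\end{proof}

\section{An auxiliary result for random walks below a random wall}\label{sec:aux}

In this section $\tau,\sigma$ are independent sequences of fair bits, $X,Y$ are independent standard Brownian motions, and $G:=X-Y$. Let $\mathcal G$ be the $\sigma$-algebra of the first line, that is, of $\tau$ or of $X$. For a random variable $U\ge0$ and an event $A$, put
\[
N(U):=\|\E(U\mid\mathcal G)\|_\lambda,\qquad N(A):=N(\ind_A).
\]
The functional $N$ is monotone and subadditive, and $N(A)\le\PP(A)^{1/(\lambda\vee1)}$. It is multiplicative for variables that depend on the increments over disjoint time intervals.

The scheme of this section, two-sided multiplicativity followed by strong approximation, is the one used by Lawler \cite{Law} for intersection exponents. Moving boundaries are handled by a change of measure, as in \cite{Nov}.

\begin{lemma}\label{lem:BM}
There is $\xi=\xi(\lambda)\ge0$ such that the following hold for $t,x\ge1$.
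\begin{enumerate}[(i)]
\item $N(G_s\ge-1,\ s\le t)\asymp t^{-\xi}$. In particular, $\zeta(\lambda)=\lambda\xi$.
\item $N(G_s\ge-x(1+s^{1/4}),\ s\le t)\le Cx^Ct^{-\xi}$ and $N(G_s\ge\frac12s^{1/4}-2,\ s\le t)\ge\eps t^{-\xi}$.
\item The function $\zeta$ is concave and continuously differentiable on $(0,\infty)$, with $\zeta(1)=1/2$ and $\zeta(2)=3/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\cA_t:=\{G_s\ge-1,\ s\le t\}$ and $u(t):=N(\cA_t)\in(0,1]$. By scaling, replacing the level $-1$ by $-x$ gives $u(t/x^2)$.

The event $\cA_s$ is increasing in $X$ and decreasing in $Y$. The Harris inequality, applied first to $Y$ and then to $X$, gives
\begin{equation}\label{eq:harris}
N(\cA_s\cap\{Y_s\le0,\ X_s\ge\sqrt s\})\ge\eps u(s).
\end{equation}
Continuing for a further time $st$, we obtain $u(st)\ge u(s+st)\ge\eps u(s)u(t)$ for $s,t\ge1$. Iterating gives $u(t)\ge\eps t^{-C}$, and therefore
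\begin{equation}\label{eq:poly}
u(t/y)\le Cy^Cu(t),\qquad t,y\ge1.
\end{equation}

Next we claim that
\begin{equation}\label{eq:tail}
N(\cA_s\cap\{G_s\ge r\sqrt s\})\le Ce^{-\eps r^2}u(s),\qquad r,s\ge1 .
\end{equation}
If $G_s\ge r\sqrt s$, then for some $j\ge1$ the increment of $G$ over $[2^{-j}s,2^{1-j}s]$ is at least $\eps r2^{-j/4}\sqrt s$. This has probability at most $\exp(-\eps r^22^{j/2})$. The earlier event $\cA_{2^{-j}s}$ contributes at most $C2^{Cj}u(s)$, by \eqref{eq:poly}. Multiplicativity and subadditivity give \eqref{eq:tail}.

Let $1\le s\le t$, $L\ge0$ and $\eta_s:=(Y_{2s}-Y_s)/\sqrt s$. Split $\cA_t$ according to the integer parts $i$ of $\max(G_s,0)/\sqrt s$ and $j$ of $(|X_{2s}-X_s|+|Y_{2s}-Y_s|)/\sqrt s$. Then $1+G_{2s}\le(i+j+3)\sqrt s$. In $N(\ind_{\cA_t}e^{L|\eta_s|})$, the times before $s$, between $s$ and $2s$, and after $2s$ contribute at most
\[
Ce^{-\eps i^2}u(s),\qquad Ce^{L(j+1)-\eps j^2},\qquad C(i+j+3)^Cu(t/s),
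\]
respectively. The last bound follows from \eqref{eq:poly} if $t\ge4s$, and from $u(t/s)\ge u(4)$ otherwise. Summing over $i,j$,
\begin{equation}\label{eq:sub}
N\big(\ind_{\cA_t}e^{L|\eta_s|}\big)\le C(L)\,u(s)u(t/s).
\end{equation}
Taking $L=0$ shows that $u(st)\asymp u(s)u(t)$. Fekete's lemma, used in both directions, gives (i).

(ii) Let $\psi$ vanish on $[0,1]$, equal $2^{k/4}-1$ at $2^k$ for $k\ge0$, and be linear in between. Put $\cA_t^\pm:=\{1+G_s\ge\pm\psi(s),\ s\le t\}$. We show that $N(\cA_t^\pm)\asymp t^{-\xi}$. By monotonicity we may take $t=2^K$ with $K\ge1$. Since $\psi'\in L^2(0,\infty)$, the Cameron--Martin formula for $Y$ gives
\[
\PP(\cA_t^\pm\mid X)\asymp\E(\ind_{\cA_t}e^{\pm J}\mid X),\qquad
J:=\sum_{k<K}\ell_k\eta_{2^k},\quad\ell_k:=(2^{1/4}-1)2^{-k/4}.
\]
With $L:=\sum_{k<K}\ell_k\asymp1$, convexity gives $e^{|J|}\le\sum_{k<K}(\ell_k/L)e^{L|\eta_{2^k}|}$. So \eqref{eq:sub} and (i) yield $N(\cA_t^\pm)\le Ct^{-\xi}$. Two applications of the Cauchy--Schwarz inequality give $u(t)^2\le CN(\cA_t^+)N(\cA_t^-)$, and the lower bounds follow.

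Now $1+\psi(s)\ge\max(1,\frac12s^{1/4})\ge\frac13(1+s^{1/4})$. Hence the second event in (ii) contains $\cA_t^+$. After dividing space by $9x^2$ and time by $81x^4$, the first is contained in $\cA^-_{t/(81x^4)}$. This proves (ii).

(iii) First impose the constraint in $\cA_t$ only on a finite grid. The conditional probability becomes $p(\mathbf x)=\PP(\mathbf x-\mathbf Y\in\mathcal C)$, where $\mathbf Y$ is a standard Gaussian vector and $\mathcal C$ is convex with nonempty interior. By Pr\'ekopa's theorem, $U:=-\log p$ is convex. Its gradient is $\mathbf y:=\E(\mathbf Y\mid\mathbf x-\mathbf Y\in\mathcal C)$, and Jensen's inequality gives $e^{|\mathbf y|^2}\le\E e^{\mathbf y\cdot\mathbf Y}/p(\mathbf x)$. Thus $|\nabla U|^2\le2U$.

Under the standard Gaussian measure tilted by $e^{-\lambda U}$, the Brascamp--Lieb inequality \cite{BL} gives $\operatorname{Var}U\le\E|\nabla U|^2\le2\E U$. So $\Lambda(\lambda):=\log\E p^\lambda$ satisfies $0\le\Lambda''\le-2\Lambda'$. These inequalities, read in the sense of distributions, are preserved by pointwise limits of convex functions. Refining the grid and then letting $t\to\infty$ gives $-2\zeta'\le\zeta''\le0$. Hence $\zeta$ is concave and $\zeta'$ is locally Lipschitz.

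The reflection principle gives $\zeta(1)=1/2$. For $\lambda=2$ the two gaps have correlation $1/2$, so \eqref{eq:zeta} is the survival exponent of planar Brownian motion in a wedge of angle $2\pi/3$. For a wedge of angle $\theta$ this exponent is $\pi/(2\theta)$ \cite{Spi}.
\end{proof}

We now pass to the walk $S$. Let
\[
A_n(x):=\{x+S_j\ge0,\ j\le n\},\qquad A_n^+:=\{S_j\ge j^{1/8},\ j\le n\}.
\]

\begin{lemma}\label{lem:RW}
For $n,r\ge1$ and $x\ge0$,
\begin{gather}
N(A_n(x))\le C(1+x)^Cn^{-\xi},\qquad N(A_n^+)\ge\eps n^{-\xi},\label{eq:RW}\\
N(A_n(x)\cap\{S_n\ge r\sqrt n\})\le C(1+x)^Ce^{-\eps r^2}n^{-\xi}.\label{eq:RWtail}
\end{gather}
\end{lemma}
\begin{proof}
The bound \eqref{eq:RWtail} follows from the first bound in \eqref{eq:RW} by the argument for \eqref{eq:tail}, with the times $\lfloor2^{-j}n\rfloor$ and Hoeffding's inequality. For \eqref{eq:RW} we may assume that $n$ is a large power of $2$.

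By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a linearly interpolated simple random walk of $m$ steps can be coupled with a Brownian motion so that their uniform distance exceeds $C\log m+y$ with probability at most $Ce^{-\eps y}$. Apply this to the increments of $\sum(2\tau_i-1)$ and $X$, and of $\sum(2\sigma_i-1)$ and $Y$, on each block $[2^{k-1},2^k]\subset[1,n]$, independently over blocks and lines. Let $\mathcal G$ be generated by $(\tau,X)$. This does not change $N$ for variables that depend only on the walks or only on the Brownian motions.

Call block $k$ \emph{bad} if the increments of $2S$ and $G$ from its left endpoint differ by more than $2^{k/8}$ somewhere in it. Call $[0,1]$ block $0$, and declare it bad. Block $k$ is bad with probability at most $C\exp(-\eps2^{k/8})$. If no block after $k$ is bad, then
\begin{equation}\label{eq:KMT}
|2(S_s-S_{2^k})-(G_s-G_{2^k})|\le C_0s^{1/8},\qquad2^k\le s\le n,
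\end{equation}
with an absolute constant $C_0$.

Suppose that $A_n(x)$ occurs and $k$ is the last bad block. By \eqref{eq:KMT} and $S_{2^k}\le2^k$,
\[
G_{2^k+s}-G_{2^k}\ge-C(x+2^k)(1+s^{1/4}),\qquad s\le n-2^k .
\]
By Lemma \ref{lem:BM}(ii), this event has $N\le C(x+2^k)^Cn^{-\xi}$; the bound is trivial when $2^k=n$. The event involves only blocks after $k$. Multiplying by $C\exp(-\eps2^{k/8})$ and summing over $k$ gives the upper bound.

For the lower bound, fix $m=2^{k_0}<n$ and let
\[
E:=\{G_{m+s}-G_m\ge\tfrac12s^{1/4}-2,\ s\le n-m\}.
\]
Then $N(E)\ge\eps n^{-\xi}$. For $k>k_0$, split according to the integer part $j$ of $|G_{2^k}-G_m|/2^k$. On $E$, the increments of $G$ after time $2^k$ stay above $-(j+2)2^k$. So the part of $E\cap\{\text{block $k$ is bad}\}$ with a given $j$ has
\[
N\le C\exp(-\eps2^{k/8}-\eps j^2)\big((j+2)2^k\big)^Cn^{-\xi}.
\]
None of these constants depends on $k_0$. For $k_0$ large, subadditivity shows that the event $E'$ that $E$ occurs and no block after $k_0$ is bad has $N(E')\ge\eps n^{-\xi}$. On $E'\cap\{S_m=m\}$ we have $S_j=j$ for $j\le m$, and, if $k_0$ is large,
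\[
2S_{m+s}\ge2m+\tfrac12s^{1/4}-2-C_0(m+s)^{1/8}\ge2(m+s)^{1/8}.
\]
Thus $N(A_n^+)\ge N(S_m=m)N(E')$, and the first factor does not depend on $n$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The proof has four steps, one in each subsection.
\begin{enumerate}[(i)]
\item In the high density phase, $R_n^a$ converges exponentially fast under each measure $\nu_{b^\lambda}$. The low density phase follows by reflection.
\item On the coexistence line, step (i) implies that the terms of \eqref{eq:den2} converge as the cut moves away from the ends.
\item For $a,b\le1$ and $\lambda\ne1$, we apply Lemma \ref{lem:RW} at each end where the gap is pinned.
\item For $a,b\le1$ and $\lambda=1$, we show that each dyadic scale carries the same amount of relative entropy, up to summable errors.
\end{enumerate}

\subsection{The high density phase}

\begin{proposition}\label{prop:HD}
Let $b>\max(a,1)$, let $\tau\in\{0,1\}^{\mathbb N}$ have law $\nu_{b^\lambda}$, and write $R_n^a=R_n^a(\tau_{\le n})$. There is $p>\lambda$ such that
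\[
\|R^a_n-R^a_{n-1}\|_p\le Ce^{-\eps n}.
\]
The limit $R^a:=\lim_nR_n^a$ is almost surely positive.
\end{proposition}
\begin{proof}
By \eqref{eq:TL} and \eqref{eq:rec}, $|R_n^a|\le C^{n+1}$ for every $\tau$. Hence exponential decay in $L^\lambda$ implies exponential decay in $L^p$ for some $p>\lambda$, and we only prove the former. If $ab=1$, then $R^a_n=1$.

If $ab<1$, then \eqref{eq:TL} reads
\[
R_n^a=\sum_{g_0\ge0}(ab)^{g_0}\,\E\big(\Pi_{0,n}v(g_n)\mid\tau\big),
\]
where $\sigma$ has law $\nu_{1/b}$ and is independent of $\tau$. In particular, $R^a_n$ is uniformly bounded. The walk $S$ has positive drift, and by \eqref{eq:w},
\[
|\Pi_{0,n}v(g_n)-\Pi_{0,n-1}v(g_{n-1})|\le C\min(1,e^{-\eps S_{n-1}}).
\]
This gives exponential decay in $L^1$, hence in $L^\lambda$. For almost every $\tau$ there is $j_0$ such that, with positive conditional probability, $S_j\ge0$ for all $j\ge j_0$. Resetting $\sigma_1,\dots,\sigma_{j_0}$ to $0$ shows that the same holds with $j_0=0$. On that event $\Pi_{0,\infty}>0$ almost surely, by \eqref{eq:w} and the linear growth of $S$. Thus $R^a>0$.

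Let $ab>1$, and assume inductively that the result holds for $aq$. Put $L_m:=B_{1/a}(\tau_{\le m})/B_b(\tau_{\le m})$. Since $1/b<a<b$, \eqref{eq:tilt} shows that
\[
\E L_m^\lambda=(\Gamma_\lambda(a)/\Gamma_\lambda(b))^m\le e^{-\eps m}.
\]
By \eqref{eq:rec}, with $R^{aq}_{-1}:=0$,
\[
R_n^a-R_{n-1}^a=\chi(L_n-L_{n-1})+\sum_{m=1}^nL_{m-1}\frac{\omega(\tau_m)}{B_b(\tau_m)}\big(R^{aq}_{n-m}-R^{aq}_{n-m-1}\big)(\tau_{>m}).
\]
The three factors in each summand are independent, so its $L^\lambda$ norm is at most $Ce^{-\eps n}$. Subadditivity gives the required decay. The limit is
\[
R^a=\sum_{m\ge1}L_{m-1}\frac{\omega(\tau_m)}{B_b(\tau_m)}R^{aq}(\tau_{>m}).
\]
All terms are nonnegative, and those with $\tau_m=1$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $b>\max(a,1)$]
By \eqref{eq:tilt},
\[
\sum_\tau|\Phi_a(\tau)|^\lambda=\Gamma_\lambda(b)^n\,\E_{\nu_{b^\lambda}}|R_n^a|^\lambda,\qquad Z_n=\Gamma_1(b)^n\,\E_{\nu_b}R_n^a .
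\]
Both expectations have finite positive limits, so \eqref{eq:H} settles $\lambda\ne1$.

For $\lambda=1$, take expectations under $\nu_b$. For large $n$ the density of $\mu_n$ is $f_n:=R_n^a/\E R_n^a$. With $I_n:=-\log\nu_b(\tau_{\le n})-n\mathsf s_1$,
\[
H_1(\mu_n)-n\mathsf s_1=\E(f_nI_n)-\E(f_n\log f_n).
\]
The last term converges because $f_n$ converges in $L^p$ for some $p>1$. Since $I_n$ is a martingale with bounded increments,
\[
\E(R^a_nI_n)-\E(R^a_{n-1}I_{n-1})=\E\big((R^a_n-R^a_{n-1})I_n\big)=O(ne^{-\eps n}).
\]
So the first term converges as well.
\end{proof}

\subsection{The coexistence line}

\begin{proposition}\label{prop:CL}
Let $a=b>1$. There is $p'>\lambda$ such that, under $\PP_0^\lambda$,
\begin{equation}\label{eq:local}
\|K_{k,l}\|_{p'}\le C,\qquad\|K_{k,l}-K_{k\wedge r,l\wedge r}\|_{p'}\le Ce^{-\eps r}
\end{equation}
for all integers $k,l,r\ge0$. As $k,l\to\infty$, $K_{k,l}$ converges in $L^{p'}$ to a variable $K\ge0$ with $\PP_0^\lambda(K>0)>0$.
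\end{proposition}
\begin{proof}
The pair $(bq,b)$ lies in the high density phase. Take $p$ from Proposition \ref{prop:HD}, and fix $p'\in(\lambda,p)$. If $h_m\ge0$ on an event $E$, then \eqref{eq:Pm} and H\"older's inequality give, for any $U$,
\begin{equation}\label{eq:move}
\E_0^\lambda\big(|b^{-h_m}U|^{p'};E\big)\le\E_m^\lambda\big(|U|^{p'};E\big)\le\big(\E_m^\lambda|U|^p\big)^{p'/p}\,\PP_m^\lambda(E)^{1-p'/p}.
\end{equation}
Under $\PP_m^\lambda$, Proposition \ref{prop:HD} applies to $\tau_{>m}$. Since $M_{k,l}\subset\{h_0\le h_m\}$, the $m$-th term of \eqref{eq:K} has $L^{p'}$ norm at most $Ce^{-\eps|m|}$. Here and below, the term with $\chi$ counts as an extra term with $m=l$. This proves the first bound.

For the second, we may discard the terms with $|m|>r/2$ from both variables. Let $|m|\le r/2$. Replacing $R^{bq}_{l-m}$ by $R^{bq}_{(l\wedge r)-m}$ costs $Ce^{-\eps r}$, by \eqref{eq:move} and Proposition \ref{prop:HD}. On $E:=M_{k\wedge r,l\wedge r}\setminus M_{k,l}$ we have $h_j\le0\le h_m$ for some $|j|>r$, so $\PP^\lambda_m(E)\le Ce^{-\eps r}$. By \eqref{eq:move}, changing the indicator also costs $Ce^{-\eps r}$. Summing over $m$ proves \eqref{eq:local}.

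The same bounds allow a termwise passage to the limit:
\[
K=\ind_{M_{\infty,\infty}}\sum_{m\in\mathbb Z}b^{-h_m}\,\tilde\omega(\tau_m)\,R^{bq}(\tau_{>m}).
\]
This is almost surely positive on $M_{\infty,\infty}$, which has positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $a=b>1$]
By Propositions \ref{prop:denisov} and \ref{prop:CL},
\[
\sum_\tau|\Phi_b(\tau)|^\lambda\sim n\,\Gamma_\lambda(b)^n\,\E_0^\lambda K^\lambda,\qquad z_n:=\frac{Z_n}{\Gamma_1(b)^n}\sim n\,\E_0^1K .
\]
For $\lambda\ne1$ the result follows from \eqref{eq:H}.

For $\lambda=1$, let $\iota_j:=-\log\PP_0^1(\tau_j)-\mathsf s_1$, where $\PP_0^1(\tau_j)$ is the probability of the observed value at site $j$. These variables are independent, bounded and centered under $\PP^1_0$. By \eqref{eq:den1}, on $M_{k,l}$ the density of $\mu_n$ with respect to $\PP_0^1$ is $K_{k,l}/z_n$. Hence, for large $n$,
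\[
H_1(\mu_n)=n\mathsf s_1+\log z_n+\frac1{z_n}\sum_{k+l=n}\Big(\sum_{j=-k+1}^l\E_0^1(K_{k,l}\iota_j)-\E_0^1(K_{k,l}\log K_{k,l})\Big).
\]
If $r<|j|$, then $\iota_j$ is independent of $K_{k\wedge r,l\wedge r}$. So $|\E_0^1(K_{k,l}\iota_j)|\le Ce^{-\eps|j|}$ by \eqref{eq:local}. Since $p'>1$, the expression in parentheses is bounded and converges as $k,l\to\infty$. Therefore the last term converges.
\end{proof}

\subsection{R\'enyi entropies in the maximal current phase}

From now on $a<1$ and $b\le1$; the case $b<1=a$ follows by reflection. Let $\tau,\sigma$ be independent fair bits, and set
\[
F_n:=2^{-n}\Phi_a(\tau)=\sum_{g_0\ge0}a^{g_0}\,\E\big(\Pi_{0,n}b^{g_n}v(g_n)\mid\tau\big).
\]

\begin{proposition}\label{prop:MC}
We have $\|F_n\|_\lambda\asymp n^{-\xi}$ if $b=1$, and $\|F_n\|_\lambda\asymp n^{-2\xi-1/2}$ if $b<1$.
\end{proposition}
\begin{proof}
Since $F_n>0$, we may assume that $n$ is large. If $b=1$, then \eqref{eq:w} gives
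\[
\eps\,\PP(A_n^+\mid\tau)\le F_n\le C\sum_{x\ge0}a^x\,\PP(A_n(x)\mid\tau),
\]
and Lemma \ref{lem:RW} applies.

Let $b<1$ and $k:=\lfloor n/3\rfloor$. The reversed walk $\widehat S_j:=S_{n-j}-S_n$ is the difference of the reflected lines, so Lemma \ref{lem:RW} holds for it too. We mark its events with a hat. Given $\tau$ and the first and last $k$ bits of $\sigma$, each value of $S_n$ has probability at most $Cn^{-1/2}$. Therefore
\[
F_n\le Cn^{-1/2}\sum_{x,y\ge0}a^xb^y\,\PP(A_k(x)\mid\tau)\,\PP(\widehat A_k(y)\mid\tau).
\]
The two conditional probabilities are independent, and the upper bound follows.

For the lower bound take $g_0=g_n=0$. As in \eqref{eq:harris}, the Harris inequality gives $N(A_k^+\cap\{S_k\ge\sqrt n\})\ge\eps n^{-\xi}$. By \eqref{eq:RWtail}, for a large fixed $r$ the event
\[
E:=A_k^+\cap\{\sqrt n\le S_k\le r\sqrt n\}
\]
also has $N(E)\ge\eps n^{-\xi}$.

Let $T$ be the event that the partial sums of $\tau_i-1/2$ over $(k,n-k]$ stay within $\sqrt n/8$ of zero. Then $\PP(T)\ge\eps$. Fix $\tau\in T$ and integers $x,y\in[\sqrt n,r\sqrt n]$. The gap goes from $x$ at time $k$ to $y$ at time $n-k$ exactly when the middle bits of $\sigma$ have a prescribed sum. This sum is within $r\sqrt n$ of its mean, so it has probability at least $\eps n^{-1/2}$. Given the sum, the partial sums of $\sigma$ stay within $\sqrt n/8$ of their chord with probability at least $\eps$, by the invariance principle for bridges. The gap then stays above $\sqrt n/2$.

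If in addition $E$ and $\widehat E$ occur, then $\sum_jq^{g_j}\le C$, and $\Pi_{0,n}\ge\eps$ by \eqref{eq:w}. Thus
\[
F_n\ge\eps n^{-1/2}\,\PP(E\mid\tau)\,\ind_T\,\PP(\widehat E\mid\tau).
\]
The three random factors are independent, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $a<1$, $b\le1$, $\lambda\ne1$]
By \eqref{eq:H},
\[
H_\lambda(\mu_n)=n\log2-\frac1{\lambda-1}\log\frac{\E F_n^\lambda}{(\E F_n)^\lambda}.
\]
Since $\xi(1)=1/2$, the ratio is of order $n^{\lambda-2\zeta(\lambda)}$ if $b<1$, and of order $n^{\lambda/2-\zeta(\lambda)}$ if $b=1$.
\end{proof}

\subsection{Shannon entropy in the maximal current phase}

Letting $\lambda\to1$ above would lose the bounded error, so we argue directly. Let $\Q_n$ be the probability measure on $(g_0,\tau,\sigma)$ proportional to the summand in \eqref{eq:TL}. Its $\tau$-marginal is $\mu_n$. It has the Markov property: given $g_s$, the steps before and after $s$ are independent. We first estimate the weights of the gap.

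For $x,y\ge0$ and $z\in[0,1]$, put
\[
P(x,y):=\frac14\sum_{i,j\in\{0,1\}:\ i-j=y-x}w(y|i,j),\qquad\Psi_l^z(x):=\sum_{y\ge0}P^l(x,y)z^yv(y).
\]
The kernel $P(x,y)v(y)$ is symmetric. Hence $\sum_ya^yP^s(y,x)=\Psi^a_s(x)/v(x)$.

\begin{lemma}\label{lem:kernel}
There is $e_0>0$ such that the following hold for fixed $z$ and all $l\ge1$, $x\ge0$.
\begin{enumerate}[(i)]
\item $\Psi_l^z(0)\asymp l^{-3/2}$ if $z<1$, and $\Psi_l^1(0)\asymp l^{-1/2}$.
\item $\Psi_l^z(x)/\Psi_l^z(0)$ is at most $C(1+x)$ and equals $e_0x+O(1+x^3/l)$.
\item If $z<1$ and $x\le l$, then $\Psi_l^z(x)/\Psi_l^z(0)=e_0xe^{-x^2/l}+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Al-Salam--Chihara polynomials \cite[Section 14.8]{KLS}, which were applied to open ASEP in \cite{Sas}. Normalize them by
\[
\sum_{x\ge0}p_x(\theta)z^x=\frac{(cz,dz;q)_\infty}{(ze^{i\theta},ze^{-i\theta};q)_\infty}=:\frac{e(z,\theta)}{1-2z\cos\theta+z^2}.
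\]
Their recurrence is $\sum_yP(x,y)p_y(\theta)=\cos^2(\theta/2)p_x(\theta)$. They are orthogonal, with squared norms $v(x)$, for the probability density on $[0,\pi]$ proportional to $|(e^{2i\theta};q)_\infty/(ce^{i\theta},de^{i\theta};q)_\infty|^2$. It follows that
\[
\Psi_l^z(x)=C_z\int_0^\pi p_x(\theta)\cos^{2l}(\theta/2)\left|\frac{(e^{2i\theta};q)_\infty}{(ze^{i\theta},ce^{i\theta},de^{i\theta};q)_\infty}\right|^2\dd\theta
\]
with $C_z>0$, first for $z<1$ and then for $z=1$ by bounded convergence. The last factor is bounded. Near $0$ it is a positive multiple of $\theta^2(1+O(\theta^2))$ if $z<1$, and of $1+O(\theta^2)$ if $z=1$. This gives (i). It also shows that $\Psi_l^z(x)/\Psi_l^z(0)=\E p_x(\Theta)$ for a random angle with $\E\Theta^2\le C/l$ and $\PP(\Theta>\pi/2)\le Ce^{-\eps l}$.

The Taylor coefficients of $e(\cdot,\theta)$ decay exponentially, uniformly in $\theta$, and $p_x$ is their convolution with $\sin((x+1)\theta)/\sin\theta$. The latter sequence is bounded by $x+1$ in absolute value, and has bounded increments when $\theta\le\pi/2$. Also $e(1,\theta)=e_0+O(\theta^2)$ with $e_0:=e(1,0)>0$. Hence $|p_x|\le C(1+x)$, and
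\[
p_x(\theta)=e_0\frac{\sin x\theta}\theta+O(1),\qquad0<\theta\le\pi/2 .
\]
Part (ii) follows from $|\sin(x\theta)/\theta-x|\le x^3\theta^2$. For (iii), replace the density of $\Theta$ by the one proportional to $\theta^2e^{-l\theta^2/4}$ on $(0,\infty)$. Since $\cos^{2l}(\theta/2)=e^{-l\theta^2/4}(1+O(l\theta^4))$ and $|\sin(x\theta)/\theta|\le1/\theta$, this changes $\E(\sin(x\Theta)/\Theta)$ by $O(l^{-1/2})$. The new expectation is exactly $xe^{-x^2/l}$.
\end{proof}

For a subword $U$ of $\tau$, let $D(U)$ be the relative entropy of its law under $\Q_n$ with respect to the uniform law. Let $D(U\mid V)$ be the mean relative entropy of its conditional law given $V$. These quantities obey the chain rule and increase with the conditioning, and $D(\tau)=n\log2-H_1(\mu_n)$. We write $I(\cdot\,;\cdot)$ for mutual information.

Their continuum counterparts are defined under the law $\Q$ of $(X,Y)$ conditioned never to meet. Under $\Q$, the process $G/\sqrt2$ is a three-dimensional Bessel process from $0$, and $(X+Y)/\sqrt2$ is an independent Brownian motion. Write $X_{[s,t]}$ for the increments of $X$ on $[s,t]$, and take $D$ with respect to Wiener measure. For $L\ge1$, set
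\[
\underline D(L):=D(X_{[1,L]}),\qquad\overline D(L):=D(X_{[1,L]}\mid G_1).
\]

\begin{lemma}\label{lem:window}
The quantities $\underline D(L)$ and $\overline D(L)$ are finite. For integers $1\le s\le t\le n/2$ and $L=t/s$,
\[
|D(\tau_{(s,t]})-\underline D(L)|+|D(\tau_{(s,t]}\mid g_s)-\overline D(L)|\le CL^C\Big(\frac1s+\frac sn\Big)^\eps .
\]
\end{lemma}
\begin{proof}
Write $\Psi_s^a(x)/v(x)=m_s\varrho_s(x)$, where $\varrho_s$ is a probability measure. Proposition \ref{prop:MC} with $b=\lambda=1$ gives $m_s\asymp s^{-1/2}$. Then \eqref{eq:RWtail} with $\lambda=1$, summed against $a^x$, gives $\varrho_s([r\sqrt s,\infty))\le Ce^{-\eps r}$.

Take as reference measure $g_s\sim\varrho_s$, with independent fair bits $\tau,\sigma$ on $(s,t]$. The law of these variables under $\Q_n$ has density $f/\E f$, where
\[
f:=\Pi_{s,t}\,\frac{2\Psi^b_{n-t}(g_t)}{e_0\sqrt s\,\Psi^b_{n-t}(0)},\qquad
\E f=\frac{2\,\E F_n}{e_0\sqrt s\,m_s\Psi^b_{n-t}(0)}\asymp1 .
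\]
For the continuum reference measure, let $\tilde x$ have density proportional to $xe^{-x^2/(4s)}$ on $(0,\infty)$, take independent free Brownian increments, and set $\tilde G_u:=\tilde x+G_u-G_s$. The Bessel process is the Doob transform of killed Brownian motion. So the corresponding law under $\Q$ has density $\tilde f/\E\tilde f$, where
\[
\tilde f:=s^{-1/2}\,\tilde G_t\,\ind\{\tilde G>0\text{ on }[s,t]\},\qquad\E\tilde f=s^{-1/2}\,\E\tilde x\asymp1 .
\]
Both $f$ and $\tilde f$ have $L^2$ norm at most $C\sqrt L$; for $f$ this follows from Lemma \ref{lem:kernel}(ii).

Sum Lemma \ref{lem:kernel}(iii) over $x\le s^{2/3}$ and use the tail bound for $\varrho_s$. This shows that $\varrho_s$ is within $Cs^{-1/3}$ of the law of $\lfloor\tilde x/2\rfloor$ in total variation. Couple $g_s$ with $\tilde x$ accordingly. Couple $\tau$ with $X$ and $\sigma$ with $Y$ on $[s,t]$ by \cite{KMT}, the three pairs being independent. Since $\tilde x$ has density at most $Cs^{-1/2}$, outside an event of probability $CLs^{-1/4}$ we have
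\[
\sup_{s\le u\le t}|2g_u-\tilde G_u|\le3t^{1/4}\qquad\text{and}\qquad\Big|\min_{s\le u\le t}\tilde G_u\Big|>5t^{1/4}.
\]
In that case either $f=\tilde f=0$, or $g\ge t^{1/4}$ on $[s,t]$. In the second case $\Pi_{s,t}=1-O(1/t)$, and Lemma \ref{lem:kernel}(ii) gives
\[
|f-\tilde f|\le Cs^{-1/2}(t^{1/4}+g_t/t+g_t^3/n).
\]
We have $\E|g_t|^3\le Ct^{3/2}$. Using Cauchy--Schwarz on the exceptional event, we get $\E|f-\tilde f|\le CL^C(1/s+s/n)^\eps$. The $L^1$ and $L^2$ bounds persist when $f$ and $\tilde f$ are normalized to have mean one, which we now do.

With $\varphi(y):=y\log y$,
\[
D(\tau_{(s,t]})=\E\varphi(\E(f\mid\tau)),\qquad D(\tau_{(s,t]}\mid g_s)=\E\varphi(\E(f\mid\tau,g_s))-\E\varphi(\E(f\mid g_s)).
\]
By scaling, the same formulas with $(\tilde f,X,\tilde x)$ give $\underline D(L)$ and $\overline D(L)$, which are therefore finite. By independence of the three pairs, conditioning on $\tau$ or on $X$ may be replaced by conditioning on $(\tau,X)$, and likewise for $(g_s,\tilde x)$. Conditional expectation is a contraction in $L^1$ and $L^2$. The lemma now follows from $|\varphi(y)-\varphi(y')|\le C(1+y+y')|y-y'|^{1/2}$ and Cauchy--Schwarz.
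\end{proof}

The next lemma and \eqref{eq:birch} below are Birch's bounds for functions of Markov chains \cite{Bir}, applied to dyadic scales.

\begin{lemma}\label{lem:birch}
For $m\ge0$ let $\underline d_m:=\underline D(2^{m+1})-\underline D(2^m)$ and $\overline d_m:=\overline D(2^{m+1})-\overline D(2^m)$. There is $\kappa_*\ge1/\pi$ such that
\[
\underline d_m\le\frac{\log2}2\,\kappa_*\le\overline d_m\quad\text{for all }m,\qquad\sum_{m\ge0}(\overline d_m-\underline d_m)<\infty .
\]
\end{lemma}
\begin{proof}
By the chain rule and scaling,
\[
\underline d_m=D(X_{[1,2]}\mid X_{[2^{-m},1]}),\qquad\overline d_m=D(X_{[1,2]}\mid X_{[2^{-m},1]},G_{2^{-m}}).
\]
So $\underline d_m$ is nondecreasing and at most $\overline d_m$. By the Markov property, $\overline d_m$ is nonincreasing, and
\[
\sum_{m<k}(\overline d_m-\underline d_m)=I(G_1;X_{[1,2^k]})\le I\big(G_1;(X_{[1,2]},G_2)\big).
\]
Given $G_1=x$, the density of $(X_{[1,2]},G_2)$ with respect to the product of Wiener and Lebesgue measure is at most $G_2/x$, because $Y_2-Y_1$ has density at most $1$ under Wiener measure. Using the reference density $e^{-y}$ for $G_2$ bounds the last mutual information by $\E_\Q(\log(G_2/G_1)+G_2)<\infty$. Thus the two sequences have a common limit, which we call $\frac12\kappa_*\log2$.

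Finally, $\E_\Q X_s=\frac12\E_\Q G_s=2\sqrt{s/\pi}$. The entropy inequality for the functional $\int_1^L(\pi s)^{-1/2}\dd X_s$ gives
\[
\underline D(L)\ge\int_1^L\frac{\mathrm ds}{\pi s}-\frac12\int_1^L\frac{\mathrm ds}{\pi s}=\frac{\log L}{2\pi}.
\]
Hence $\kappa_*\ge1/\pi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $t=2^K$ be the largest power of $2$ not exceeding $n/4$. For $0\le k<K$ put $U_k:=\tau_{(2^k,2^{k+1}]}$. For $0\le m\le k$ and $s=2^{k-m}$, the Markov property gives
\begin{equation}\label{eq:birch}
D(U_k\mid\tau_{(s,2^k]})\le D(U_k\mid\tau_{\le2^k})\le D(U_k\mid\tau_{(s,2^k]},g_s).
\end{equation}
By the chain rule and Lemma \ref{lem:window}, the outer terms are within $C2^{Cm}(2^{m-k}+2^{k-K})^\eps$ of $\underline d_m$ and $\overline d_m$. Choose $m=\lfloor\eta\min(k,K-k)\rfloor$ with a small fixed $\eta>0$. Then
\[
\Big|D(U_k\mid\tau_{\le2^k})-\frac{\log2}2\,\kappa_*\Big|\le\overline d_m-\underline d_m+C2^{-\eps\min(k,K-k)} .
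\]
Each value of $m$ is used a bounded number of times. Summing over $k$ and using Lemma \ref{lem:birch},
\begin{equation}\label{eq:oneend}
D(\tau_{\le t})=\tfrac12\kappa_*\log n+O(1).
\end{equation}

Suppose that $b=1$. Given $g_t=x$, the density of $\tau_{>t}$ with respect to the uniform law is at most $C/\Psi^1_{n-t}(x)$. Therefore
\[
0\le D(\tau)-D(\tau_{\le t})\le D(\tau_{>t}\mid g_t)\le\frac{m_t}{\E F_n}\sum_x\varrho_t(x)\Psi^1_{n-t}(x)\log\frac C{\Psi^1_{n-t}(x)}.
\]
This is bounded, since $m_t\asymp\E F_n$ and $y\log(C/y)$ is bounded above. So $D(\tau)=\frac12\kappa_*\log n+O(1)$.

Suppose that $b<1$. By reflection, \eqref{eq:oneend} also holds for $\tau_{>n-t}$. With $U:=\tau_{(t,n-t]}$, the Markov property gives
\begin{align*}
0\le D(\tau)-D(\tau_{\le t})-D(\tau_{>n-t})&=I(\tau_{\le t};\tau_{>n-t})+D(U\mid\tau_{\le t},\tau_{>n-t})\\
&\le I(g_t;g_{n-t})+D(U\mid g_t,g_{n-t}).
\end{align*}
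The last line is at most the relative entropy of $(g_t,U,g_{n-t})$ with respect to any product measure whose middle factor is uniform. As outer factors take $\varrho_t$ and the normalization of $\Psi_t^b$. The total mass of $\Psi^b_t$ is of order $n^{-1/2}$, like $m_t$. Given $g_t$ and $U$, fair bits $\sigma$ lead to a given value of $g_{n-t}$ with probability at most $Cn^{-1/2}$. So the density is at most $Cn^{-3/2}/\E F_n\le C$. Hence $D(\tau)=\kappa_*\log n+O(1)$.

It remains to identify $\kappa_*$ and to prove the properties of $\kappa$. The entropy $H_\lambda$ is nonincreasing in $\lambda$. Comparing the expansions in the maximal current phase shows that $\kappa$ is nondecreasing away from $1$, and that $\kappa(\lambda)\le\kappa_*\le\kappa(\lambda')$ for $\lambda<1<\lambda'$. By Lemma \ref{lem:BM}(iii), $\kappa$ is continuous and $\kappa(2)=1/2$. Thus $\kappa(1)=\kappa_*\in[1/\pi,1/2]$.

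Since $\zeta$ is concave and nonnegative, $\zeta(\lambda)/\lambda$ is nonincreasing. If $\kappa(\lambda)\le0$ for some $\lambda<1$, then $\zeta(\lambda')=\lambda'/2$ on $[\lambda,1]$. This would give $\kappa(1)=0$, a contradiction. So $\kappa>0$ everywhere.
\end{proof}

\end{document}
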